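# A direct proof that $u'+f(u)$ is a global cusp

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $F(u)=u'+f(u)$ act on periodic functions, where $f'$ is strictly convex and attains a negative minimum. Malta, Saldanha and Tomei showed that $F$ is a global cusp. We give an elementary proof, which uses neither the topology of Hilbert manifolds nor a local classification of singularities. A flow takes the set of fibres containing a cusp to the boundary of a convex set, a linear differential equation flattens this boundary, and the normal form is read off from the critical values. The changes of variable are diffeomorphisms also for $F:C^1\to C^0$, where the original argument gives homeomorphisms.

## Introduction

The subject of this paper is the equation
$$u'(t)+f(u(t))=v(t),\qquad t\in\mathbb S^1=\mathbb R/\mathbb Z,$$
for a smooth nonlinearity shaped like $s^3-s$. We treat all right hand sides at once through the operator
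$$F:B^1\to B^0,\qquad F(u)=u'+f(u),$$
where $(B^1,B^0)$ is either $(H^1,L^2)$, the *$H$ case*, or $(C^1,C^0)$, the *$C$ case*. We call $F$ a *smooth global cusp* if there are a Banach space $Z$ and diffeomorphisms $\Xi_i:B^i\to Z\times\mathbb R^2$ with
$$(\Xi_0\circ F\circ\Xi_1^{-1})(z,x,y)=(z,x,y^3+xy).$$
It is a *topological global cusp* if this holds for homeomorphisms $\Xi_i$ and a separable Hilbert space $Z$.

McKean and Scovel ([McKS]) proved that $f(s)=s^2$ gives a global fold and asked about $s^3-s$. Partial answers are due to Cafagna and Donati ([CD]) and to Church and Timourian ([CT]). Malta, Saldanha and Tomei settled the question ([MST1], Theorem 5.1). They take $f$ proper, with $f'''\ge0$ having isolated roots and $f'$ taking both signs, and obtain a smooth global cusp in the $H$ case and a topological one in the $C$ case. Their proof also uses a root of $f''$. This hypothesis is missing from the statement and cannot be dropped: for $f(s)=e^s-s$ the operator is not even onto. Theorem 3.1 below shows that, under their hypotheses, $F$ is a global cusp exactly when $f''$ has a root, and is then a smooth one in both cases.

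The argument in [MST1], the only one we know, has two deep parts. The set of cusps is shown to be contractible, by a change of time and the main theorem of [MST2], and is then flattened by classification theorems for infinite dimensional manifolds. The normal form relies on Morin's theory in Banach spaces and on a parametrized version of Whitney's cusp theorem, whose proof is sketched there.

We replace both parts by direct constructions. Besides the implicit function theorem and flows of vector fields, we use two textbook facts: a proper local diffeomorphism between Banach spaces is a diffeomorphism ([AP], Chapter 3), and separable Hilbert spaces have smooth partitions of unity ([L], Chapter II). Kadec's theorem, that all separable infinite dimensional Banach spaces are homeomorphic ([Ka]), serves only to replace $Z$ by a Hilbert space in the topological statement, after the smooth normal form has been obtained.

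In Section 1 we join $F$ to the simplified operator $u\mapsto u'+\int f(u)$ of [MST1] by a segment of operators, and describe each of them on its fibres. The use of fibres and the convexity inequality which counts critical points come from [MST1]. The a priori estimate, and the idea of multiplying the nonlinearity by a parameter, also appear in the construction of fibres by Korman and Schmidt ([KS]).

Section 2 contains the main new step. All the operators in the segment have the same critical set. This tells us how the fibres containing a cusp move with the parameter, and the orthogonality of $u'$ and $f(u)$ keeps them from escaping to infinity. For the simplified operator these fibres bound a convex set, which we flatten by a formula. That such convex sets are equivalent to half-spaces goes back to Bessaga and Klee and, smoothly, to Dobrowolski ([BK], [D]; see also [CK]); like them, we expand from a moving centre.

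In Section 3 we obtain the normal form. As in [CFU] and [MST1], the changes of variable are found by matching critical values. Their smoothness at the cusps follows from Whitney's observation on even functions ([W]), Seeley's reflection ([S]) and a substitution of the kind used by Tougeron ([T]). We prove what we need of each.

## 1. Adapted coordinates and fibres

In Sections 1 and 2, $f$ is smooth, $f''$ is strictly increasing with a root $s_0$, and $f'(s_0)<0$. Thus $f'$ is strictly convex and $f'(s)\ge\kappa|s|-C$ for some $\kappa,C>0$. In particular, $f(s)\to\pm\infty$ as $s\to\pm\infty$.

Integrals without limits are over $\mathbb S^1$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ always refer to $L^2$. Write $\bar u=\int u$, $\Pi u=u-\bar u$ and $\tilde B^0=\Pi B^0$. For $\epsilon\in\mathbb R$, set
$$\Psi_\epsilon:B^1\to\tilde B^0\times\mathbb R,\qquad \Psi_\epsilon(u)=(p,y)=(u'+\epsilon\,\Pi f(u),\ \bar u).$$
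By periodicity, $u'$ is orthogonal to $\Pi f(u)$. Hence
$$\|p\|^2=\|u'\|^2+\epsilon^2\|\Pi f(u)\|^2,\qquad \max|u-y|\le\|u'\|\le\|p\|.\tag{1}$$

We shall use the following fact twice. *If $a$ is continuous and $h'+ah$ is constant, then $h\in B^1$ either has no zeros or vanishes identically.* Indeed, $h(t)\exp\int_0^ta$ is constant or strictly monotone on $\mathbb R$, while the zeros of $h$ repeat periodically.

**Lemma 1.1:** *Each $\Psi_\epsilon$ is a diffeomorphism, and $u(\epsilon,p,y)=\Psi_\epsilon^{-1}(p,y)$ is smooth in all three variables.*

**Proof:** The derivative $h\mapsto(h'+\epsilon\Pi(f'(u)h),\bar h)$ is a compact perturbation of the isomorphism $\Psi_0$. An element of its kernel has average zero, so it has a zero and vanishes by the fact above. Thus the derivative is invertible.

If $\Psi_\epsilon(u_n)=(p_n,y_n)$ converges, then $u_n$ is bounded in $H^1$ by (1), and a subsequence converges uniformly. Along it, $u_n'=p_n-\epsilon\Pi f(u_n)$ converges in $B^0$. So $\Psi_\epsilon$ is proper, hence a diffeomorphism. The implicit function theorem gives joint smoothness. ∎

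The curves $y\mapsto u(\epsilon,p,y)$ are the *fibres*. With $u=u(\epsilon,p,y)$, define
$$\phi(\epsilon,p,y)=\int f(u),\qquad \sigma(\epsilon,p,y)=\int f'(u),\qquad \mu(\epsilon,p)=\min_y\sigma(\epsilon,p,y).$$
The minimum exists because $\sigma\ge f'(y)$, by Jensen's inequality. From (1), $\phi\to\pm\infty$ as $y\to\pm\infty$. Also,
$$u'+\epsilon f(u)=p+\epsilon\phi.\tag{2}$$
For $\epsilon=1$ this says that, in the *adapted coordinates* $\Psi_1$, the operator $F$ becomes $(p,y)\mapsto p+\phi(1,p,y)$.

**Lemma 1.2:** *Fix $(\epsilon,p)$ and regard $\phi$ and $\sigma$ as functions of $y$.*

(a) *$\sigma$ equals $\phi_y$ times a positive function, smooth in $(\epsilon,p,y)$.*

(b) *Where $\sigma=\sigma_y=0$, we have $\sigma_{yy}>0$ and $D_p\sigma\ne0$.*

(c) *$\sigma$ has no root if $\mu>0$, exactly one root if $\mu=0$, and exactly two roots, both simple, if $\mu<0$.*

**Proof:** (a) By (2), the function $W=u_y$ satisfies
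$$W'+\epsilon f'(u)W=\epsilon\phi_y,\qquad \bar W=1,\tag{3}$$
so $W>0$. For $y_1<y_2$, the corresponding points of the fibre therefore satisfy $d=u_2-u_1>0$. We claim that
$$\big(\phi(y_2)-\phi(y_1)\big)\int\frac1d=\int\frac{f(u_2)-f(u_1)}{u_2-u_1}<\frac{\sigma(y_1)+\sigma(y_2)}2.\tag{4}$$
For the equality, subtract the two equations (2), divide by $\epsilon d$ and integrate; if $\epsilon=0$, it holds because $d$ is constant. The inequality holds because the mean of the strictly convex function $f'$ on an interval is less than the mean of its values at the ends. Letting $y_2\to y_1$ in the equality gives $\sigma=\phi_y\int 1/W$.

(b) By (a), $\phi_y=\phi_{yy}=0$ at such a point. Divide (3) by $W$ and differentiate in $y$ to get $q'+\epsilon f''(u)W=0$, where $q=W_y/W$. Now
$$\sigma_{yy}=\int f'''(u)W^2+\int f''(u)Wq.$$
The last integral vanishes: it equals $-\epsilon^{-1}\int qq'$ if $\epsilon\neq0$, and $q=0$ if $\epsilon=0$. The function $u$ is not constant, since its value would be a common root of $f'$ and $f''$. Hence neither $f'''(u)$ nor $f''(u)$ vanishes identically. The first fact gives $\sigma_{yy}>0$. The second says that $u\mapsto\int f'(u)$ has nonzero derivative, so $D_p\sigma\ne0$.

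(c) By (b), each root is simple or a strict local minimum. The roots lie in the compact interval $\{f'\le0\}$, so there are finitely many. By (4) and (a), $\sigma<0$ between consecutive roots. Among three consecutive roots the middle one would be a local maximum, so there are at most two. If there are two, then $\mu<0$ and neither is a local minimum, so both are simple. Since $\sigma\to+\infty$ at both ends, one root means $\mu=0$ and no root means $\mu>0$. ∎

**Lemma 1.3:** *The function $\mu$ is continuous. Near $M=\mu^{-1}(0)$, we have $\mu(\epsilon,p)=\sigma(\epsilon,p,m(\epsilon,p))$ for a smooth function $m$, and $D\mu=(\sigma_\epsilon,D_p\sigma)$. In particular, $D_p\mu\ne0$ on $M$, which is a closed smooth hypersurface of $\mathbb R\times\tilde B^0$.*

**Proof:** Since $\sigma\ge f'(y)$, locally in $(\epsilon,p)$ the minimum is attained in a fixed compact interval. So $\mu$ is continuous and, as $(\epsilon,p)$ tends to a point of $M$, the minimizers tend to the only root of $\sigma$ over that point. They solve $\sigma_y=0$, and Lemma 1.2(b) allows us to apply the implicit function theorem. ∎

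## 2. Flattening the set of cusp fibres

The behaviour of $F$ on a fibre is decided by the sign of $\mu(1,p)$. We now turn this sign into the sign of a coordinate. The first step reduces the problem to $\epsilon=0$.

**Proposition 2.1:** *There is a diffeomorphism $T$ of $\tilde B^0$ such that $\operatorname{sgn}\mu(1,T(p))=\operatorname{sgn}\mu(0,p)$.*

**Proof:** Consider first the $H$ case. On $M$, the values of $m$ lie in the compact interval $\{f'\le0\}$. By a partition of unity, $m|_M$ extends to a bounded smooth function $\hat m$ on $\mathbb R\times\tilde B^0$. Consider the equation
$$\frac{dp}{d\epsilon}=X(\epsilon,p),\qquad X(\epsilon,p)=\Pi f\big(u(\epsilon,p,\hat m(\epsilon,p))\big).$$

*Solutions exist for all $\epsilon\in[0,1]$.* We have $p=u'+\epsilon X$ with orthogonal summands. Thus, for $\epsilon>0$,
$$0\le\frac12\frac{d}{d\epsilon}\|p\|^2=\langle p,X\rangle=\epsilon\|X\|^2\le\frac{\|p\|^2}{\epsilon}.$$
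So $\|p\|$ is nondecreasing and $\|p\|/\epsilon$ is nonincreasing. The first fact bounds a solution backwards, down to $\epsilon=0$. The second bounds it forwards from any positive time, and a solution starting at $\epsilon=0$ reaches a positive time by local existence. By (1), $X$ is bounded when $p$ is. The solution therefore has a limit at any end of its domain lying in $[0,1]$, and can be continued. □

*The sign of $\mu$ is constant along solutions.* For fixed $u$, the number
$$\sigma(\epsilon,\ u'+\epsilon\Pi f(u),\ \bar u)=\int f'(u)$$
does not depend on $\epsilon$. Hence $\sigma_\epsilon+D_p\sigma\cdot\Pi f(u)=0$. By Lemma 1.3, the field $(1,X)$ is tangent to the closed hypersurface $M$. Each trajectory thus lies in $M$ or avoids it, and $\mu$ is continuous. □

Let $T$ be the diffeomorphism $p(0)\mapsto p(1)$.

In the $C$ case, $u$, $\sigma$ and $\mu$ are restrictions of the functions of the $H$ case. The field $X$ above is smooth as a map into $\Pi C^0$, with the uniform norm. A solution which meets $\Pi C^0$ therefore stays there and solves the same equation in that Banach space. So $T$ restricts to a diffeomorphism of $\Pi C^0$. ∎

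The advantage of $\epsilon=0$ is that
$$\mu_0(p):=\mu(0,p)=\min\Big\{\int f'(u)\ :\ u'=p\Big\}$$
is convex. Moreover, $\mu_0(rp)\to+\infty$ as $r\to+\infty$ for each $p\ne0$. This is because $f'(s)\ge\kappa|s|-C$ and the $L^1$ norms of the primitives of $p$ are bounded away from zero. From now on,
$$\ell(p)=\int_0^{1/2}p(t)\,dt,\qquad Z=\{p\in\tilde B^0:\ \ell(p)=0\}.$$

**Proposition 2.2:** *There is a diffeomorphism $\Theta:Z\times\mathbb R\to\tilde B^0$ such that $\operatorname{sgn}\mu_0(\Theta(z,x))=\operatorname{sgn}x$.*

**Proof:** Let $\delta=-f'(s_0)/2>0$.

*There is a smooth curve $\beta:\mathbb R\to\tilde B^0$ with $\beta(0)=0$, $\ell(\beta(s))=s$ and $\mu_0(\beta(s))\le-\delta$.* Consider the spike
$$\psi(t)=s_0+s\,\sin^2(\pi t)\,e^{-N\cos^2(\pi t)},$$
for which $\psi(1/2)-\psi(0)=s$. As $N\to\infty$, $\int f'(\psi)$ tends to $-2\delta$, uniformly for bounded $s$. Take $N=N(s)$ smooth and large enough, and let $\beta(s)=d\psi/dt$. □

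Choose a diffeomorphism $\lambda$ of $\mathbb R$ with $\lambda(\tau)=e^\tau$ for $\tau\ge0$. Let $\gamma(\tau)=\beta(\lambda(\tau)-\lambda'(\tau))$, which vanishes for $\tau\ge0$. For $z\in Z$, set
$$\Gamma(z,\tau)=e^\tau\big(z+\beta(1)\big)+\int_\tau^0e^{\tau-s}\gamma(s)\,ds,\qquad\text{so that}\qquad \Gamma_\tau=\Gamma-\gamma(\tau).$$

*The map $\Gamma:Z\times\mathbb R\to\tilde B^0$ is a diffeomorphism.* The function $\ell(\Gamma)-\lambda$ equals its own $\tau$-derivative and vanishes at $\tau=0$. Hence $\ell(\Gamma(z,\tau))=\lambda(\tau)$. The inverse of $\Gamma$ is thus given by $\tau=\lambda^{-1}(\ell(p))$ and $z=e^{-\tau}(p-\Gamma(0,\tau))$. □

*For each $z$, the function $h(\tau)=\mu_0(\Gamma(z,\tau))$ has exactly one root, and $h'>0$ there.* For $\tau\ge0$ we have $\Gamma=e^\tau(z+\beta(1))$ with $z+\beta(1)\neq0$, so $h(\tau)\to+\infty$ as $\tau\to+\infty$. For $\tau\le0$, the formula for $\Gamma$ is a convex combination, and Jensen's inequality gives
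$$h(\tau)\le e^\tau h(0)-(1-e^\tau)\delta.$$
So $h<0$ near $-\infty$. At any root, $\mu_0$ is smooth by Lemma 1.3, and convexity gives
$$h'=D\mu_0(\Gamma)\cdot(\Gamma-\gamma)\ge\mu_0(\Gamma)-\mu_0(\gamma)\ge\delta.$$
There is therefore only one root. □

By the implicit function theorem, the root $\tau(z)$ is smooth in $z$. Set $\Theta(z,x)=\Gamma(z,x+\tau(z))$. ∎

**Remark:** Infinite dimension enters only through the curve $\beta$: the convex set $\{\mu_0<0\}$ contains no ray, and yet $\ell$ is unbounded on it.

## 3. Global cusps

**Theorem 3.1:** *Let $f:\mathbb R\to\mathbb R$ be smooth and assume that*

(a) *$f'''\ge0$,*

(b) *$f'''$ vanishes on no interval (for instance, its roots are isolated),*

(c) *$f'$ takes both signs.*

*If $f''$ has a root, then $F$ is a smooth global cusp in both the $H$ and $C$ cases, with $Z$ a closed subspace of codimension 2 of $B^0$. It is also a topological global cusp. If $f''$ has no root, then $F$ is not onto, and so is not a global cusp in either sense.*

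We need two lemmas from calculus, in which $Z$ may be any Banach space. The first combines the arguments of [W] and [S]; see [H] for Seeley's theorem in infinite dimension.

**Lemma 3.2:** *Let $h:Z\times(-\infty,0)\to\mathbb R$ be smooth. Assume that near each $(z_0,0)$ there is a smooth function $k(z,r)$, even in $r$, with $h(z,-3r^2)=k(z,r)$ for $r\ne0$. Then $h$ extends smoothly to $Z\times\mathbb R$.*

**Proof:** The function $h_x$ satisfies the same hypothesis, with $k$ replaced by
$$-\frac{k_r}{6r}=-\frac16\int_0^1k_{rr}(z,sr)\,ds.$$
By induction, every derivative $D_z^i\partial_x^jh$ extends continuously to $x=0$.

Write $\sin(\pi\zeta/2)=\sum c_n\zeta^n$. For every $j\ge0$,
$$\sum_nc_n(-3^n)^j=(-1)^j\sin(3^j\pi/2)=1,$$
with absolute convergence. Let $h_1=\chi(x)h$, where $\chi$ is smooth, equal to 1 near 0 and supported in $[-1,1]$. For $x>0$, define $h$ by the locally finite sum
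$$h(z,x)=\sum_nc_n\,h_1(z,-3^nx).$$
By compactness of $[-1,0]$, each $D_z^i\partial_x^jh_1$ is bounded on $U\times(-\infty,0]$ for some neighbourhood $U$ of $z_0$. By dominated convergence, $D_z^i\partial_x^jh$ has the same limit at $(z_0,0)$ from both sides. All derivatives thus extend continuously across $x=0$, and $h$ is smooth. ∎

The second lemma is proved after the theorem. Write $K(x,y)=y^3+xy$.

**Lemma 3.3:** *Let $g(z,x,y)$ be a smooth function on $Z\times\mathbb R^2$ such that:*

(i) *$g\to\pm\infty$ as $y\to\pm\infty$, and the roots of $g_y(z,x,\cdot)$ lie in a fixed compact interval;*

(ii) *$g_y(z,x,\cdot)$ has no root for $x>0$, exactly one for $x=0$, and exactly two, both simple, for $x<0$;*

(iii) *at the roots with $x=0$, we have $g_{yy}=0$, $g_{yyy}>0$ and $g_{xy}>0$.*

*Then there are smooth functions $a(z,x)>0$ and $b(z,x)$, and a diffeomorphism $(z,x,y)\mapsto(z,x,Y)$ of $Z\times\mathbb R^2$, such that $g=a\,K(x,Y)+b$.*

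**Proof of Theorem 3.1:** If $f''$ has no root, then $f$ is convex or concave and has a critical point, so it is bounded on one side. The same then holds for $\int F(u)=\int f(u)$, and $F$ is not onto.

Otherwise $f$ is as in Sections 1 and 2. Let $\Lambda=T\circ\Theta:Z\times\mathbb R\to\tilde B^0$ and
$$g(z,x,y)=\phi(1,\Lambda(z,x),y).$$
By Propositions 2.1 and 2.2, $\mu(1,\Lambda(z,x))$ has the sign of $x$. Its derivative along $x=0$ is nonzero by Lemma 1.3, so its partial derivative in $x$ is positive there. By Lemmas 1.3 and 1.2(a), this partial derivative is a positive multiple of $g_{xy}$ at the root of $g_y$. The rest of (ii) and (iii) follows from Lemma 1.2. Condition (i) holds because $\phi\to\pm\infty$ and $\sigma\ge f'(y)$.

With $a$, $b$ and $Y$ from Lemma 3.3, the required diffeomorphisms are
$$\begin{aligned}
\Xi_1(u)&=\big(z,x,Y(z,x,\bar u)\big), &&\text{where }(z,x)=\Lambda^{-1}(\Pi F(u)),\\
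\Xi_0(v)&=\Big(z,x,\frac{\bar v-b(z,x)}{a(z,x)}\Big), &&\text{where }(z,x)=\Lambda^{-1}(\Pi v).
\end{aligned}$$
In the $H$ case, $Z$ is a separable infinite dimensional Hilbert space. In the $C$ case it is homeomorphic to one, by [Ka]. ∎

**Proof of Lemma 3.3:** Call a point $(z_0,0,y_0)$ with $g_y=0$ a *cusp point*.

*Near a cusp point, $y$ can be replaced by a coordinate $\eta$, vanishing at that point and with $\eta_y>0$, in which*
$$g_\eta=(3\eta^2+x)\,Q(z,x,\eta),\qquad Q>0\text{ smooth}.\tag{5}$$
Let $y_*(z,x)$ be the local solution of $g_{yy}=0$. By (i) and (ii), the root of $g_y(z,0,\cdot)$ tends to $y_0$ as $z\to z_0$, so by (iii) it is $y_*(z,0)$. Taylor's formula and (iii) now give
$$g_y=x\,A(z,x)+(y-y_*)^2E(z,x,y),$$
with $A$ and $E$ smooth and positive. Take $\eta=(y-y_*)\sqrt{E/(3A)}$, so that $g_y=A\,(3\eta^2+x)$. □

*There are smooth $a>0$ and $b$ such that $(g-b)/a$ and $K$, as functions of $y$, have the same critical values.* Let $x=-3r^2$ with $r>0$. The critical points of $K$ are $\pm r$, with values $\mp2r^3$. Those of $g$ are $y_-<y_+$, with values $v_->v_+$, all smooth in $(z,x)$. For $x<0$ we thus set
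$$a=\frac{v_--v_+}{4r^3},\qquad b=\frac{v_-+v_+}2.$$
Near a cusp point, write $g$ in the coordinate $\eta$. By (5) its critical points are $\eta=\pm r$, and
$$a=\frac34\int_{-1}^1(1-s^2)\,Q(z,-3r^2,rs)\,ds,\qquad b=\frac{g(z,-3r^2,-r)+g(z,-3r^2,r)}2.$$
Both expressions are smooth and even in $r$ near $r=0$, and the first is positive. By Lemma 3.2, $\log a$ and $b$ extend smoothly to $Z\times\mathbb R$. The formula for $b$ shows that the critical values agree for $x=0$ too. □

Replace $g$ by $(g-b)/a$. For each $(z,x)$ there is now a unique increasing homeomorphism $y\mapsto Y$ of $\mathbb R$ with
$$K(x,Y)=g(z,x,y).\tag{6}$$
For $x\ge0$, $Y$ is the only solution of (6). For $x<0$, it is the solution whose position relative to $\pm r$ matches that of $y$ relative to $y_\pm$. This description passes to limits and $Y$ is locally bounded, so $Y$ is continuous in $(z,x,y)$. It remains to show that $Y$ is smooth, with $Y_y\ne0$.

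*This holds away from the cusp points.* Where $g_y\ne0$ we also have $3Y^2+x\ne0$, and the implicit function theorem applies to (6). Near a critical point $y_\pm$ with $x<0$, subtracting the critical value turns (6) into
$$(Y\mp r)^2\,|Y\pm2r|=(y-y_\pm)^2E_\pm(z,x,y),$$
with $E_\pm$ smooth and positive. Since $Y\mp r$ and $y-y_\pm$ have the same sign,
$$(Y\mp r)\sqrt{|Y\pm2r|}=(y-y_\pm)\sqrt{E_\pm}.$$
The two sides have positive derivatives in $Y$ and $y$, respectively, and the implicit function theorem applies again. □

*It also holds near a cusp point.* Use the coordinate $\eta$ and let $\Delta=3\eta^2+x$. Since $(z,\Delta,\eta)$ are also coordinates, a smooth function vanishing on $\{\Delta=0\}$ is a smooth multiple of $\Delta$. The critical values agree, so $g-K(x,\eta)=\Delta R_1$ with $R_1$ smooth. Differentiating in $\eta$ with $x$ fixed and using (5), we get $6\eta R_1=0$ on $\{\Delta=0\}$. By continuity $R_1$ vanishes there, and so
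$$g=K(x,\eta)+\Delta^2R$$
with $R$ smooth. On the other hand,
$$K(x,\eta+\Delta\theta)=K(x,\eta)+\Delta^2\,(\theta+3\eta\theta^2+\Delta\theta^3).$$
At the cusp point $\eta=\Delta=0$. The equation $\theta+3\eta\theta^2+\Delta\theta^3=R$ therefore has a smooth local solution $\theta(z,x,\eta)$.

The function $\hat Y=\eta+\Delta\theta$ solves (6), and $\hat Y_\eta=1$ at the cusp point. For $z$ near $z_0$ and small $\rho$, it is thus increasing in $\eta$ on the box $|\eta|<\rho$, $|x|<3\rho^2$. When $x=-3r^2$, it fixes the critical points $\eta=\pm r$, which lie in the box. So $\hat Y$ fits the description of $Y$, and $Y=\hat Y$ there. □

The map $(z,x,y)\mapsto(z,x,Y)$ is a bijective local diffeomorphism, as required. ∎

The same improvement applies to the Cafagna–Donati operator ([CD]; [MST1], Corollary 5.5).

**Corollary 3.4:** *Let $f(s)=as+bs^2+cs^{2k+1}$, with $k\ge1$ an integer, $a\ge0$, $a^2+b^2>0$ and $c<0$. Then $F$ is a smooth global cusp in both the $H$ and $C$ cases.*

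**Proof:** The function $-f$ satisfies (a), (b) and (c) of Theorem 3.1, and $f''$ has odd degree, hence a root. The linear changes of variable $u(t)\mapsto u(-t)$ and $v(t)\mapsto-v(-t)$ convert the operator of $f$ into that of $-f$. ∎
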